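\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathord{\mathbb R}}}
\newcommand{\Z}{{\mathord{\mathbb Z}}}
\newcommand{\E}{{\mathord{\mathbb E}}}
\newcommand{\PP}{{\mathord{\mathbb P}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Short proofs for the random displacement model]{Short proofs of low energy properties\\ of the random displacement model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{.3truein}
\centerline{\bf Abstract}

\medskip
{\sl Baker, Loss and Stolz determined the periodic configurations of the random displacement model which have the lowest spectral minimum. They also proved a $1/\log^2$ lower bound for the integrated density of states of the one-dimensional symmetric Bernoulli model. We give simpler proofs of these theorems under the original hypotheses. Uniqueness of the minimizer in dimension $d\ge 2$ comes from the identity theorem on a fixed grid of potential-free corridors. The lower bound comes from one trial function and the central limit theorem.}

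\section{Introduction} \label{sec1}

The displacement model is the Schr\"odinger operator
\begin{equation} \label{eq:model}
H_\omega=-\Delta+V_\omega,\qquad V_\omega(x)=\sum_{i\in\Z^d}q(x-i-\omega_i),
\end{equation}
in $L^2(\R^d)$. Here $q$ is bounded, real, even in each variable separately, and supported in $[-r,r]^d$, where $0<r<1/2$. A {\it configuration} is a family $\omega=(\omega_i)_{i\in\Z^d}$ of vectors in $[-d_{max},d_{max}]^d$, with $d_{max}=1/2-r$. Thus the $i$-th term of $V_\omega$ is supported in the closure of the cell
\[
\Lambda_i=i+(-1/2,1/2)^d .
\]

Baker, Loss and Stolz found in \cite{BLS1} a periodic configuration which attains
\[
E_0:=\inf_\omega\,\min\sigma(H_\omega).
\]
In \cite{BLS2} they classified all such configurations. Apart from a degenerate class of potentials $q$, there is only one up to translation if $d\ge2$ and $r<1/4$, and there are infinitely many if $d=1$. For $d=1$ they went on to show that symmetric Bernoulli displacements produce an integrated density of states (IDS) which is not H\"older continuous at $E_0$. The uniqueness theorem later entered the proofs of Lifshits tails by Klopp and Nakamura \cite{KN} and of localization by Klopp, Loss, Nakamura and Stolz \cite{KLNS}. Nichols and Stolz \cite{NS} obtained lattice versions of the one-dimensional results.

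Our purpose is to simplify the proofs of the classification and of the bound on the IDS, which are Theorems 2.3, 2.4 and 4.1 of \cite{BLS2}. The later survey \cite{Survey} follows the original arguments, and we know of no simpler ones in the literature. We keep the framework of \cite{BLS1,BLS2}, namely Neumann bracketing and the pasting together of single-cell ground states, and make three changes.

First, the uniqueness proof in \cite{BLS2} rests on a lemma which extends solutions across a hyperplane and is proved by an induction on their normal derivatives. It is applied to two cells with the potentials cut out. We need no extension lemma. The ground state of the known minimizer is already defined on all of $\R^d$, and we compare any other ground state with it on one fixed connected set. The last step, which produces a positive eigenfunction of the free Neumann Laplacian, adapts the last step in \cite{BLS2}.

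Second, in dimension one the ground state of a single cell must be shown to have different values at the two endpoints. We get this by sliding the cell, without distinguishing cases according to the sign of $E_0$. The classification then follows without transfer matrices.

Third, for the IDS we normalize the trial function at the midpoint of the interval instead of at an endpoint. Its two end values become independent, and the reflection principle for random walks is no longer needed. The ground state identity replaces the estimates on Pr\"ufer amplitudes, as well as the appeal to Shnol's theorem in the degenerate case.

The classification is stated in Section~\ref{sec2} and proved in Section~\ref{sec3}. Section~\ref{sec4} treats the IDS, and Section~\ref{sec5} contains remarks on the scope of the arguments. No result of \cite{BLS2} is used.

\section{Periodic configurations with the lowest spectral minimum} \label{sec2}

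For $a\in[-d_{max},d_{max}]^d$ let $E_0(a)$ be the lowest eigenvalue of $-\Delta+q(x-a)$ on $\Lambda_0$ with Neumann boundary conditions, and let $\varphi_a$ be its positive normalized eigenfunction. The potential is supported in the cube $B_a=a+[-r,r]^d$. We call the $2^d$ vectors $(\pm d_{max},\ldots,\pm d_{max})$ the {\it corners}. By the symmetry of $q$, the value of $E_0(a)$ is the same at all of them.

\begin{proposition}[{\cite[Theorem 1.3]{BLS1}}] \label{prop:alt}
One of the following alternatives holds.
\begin{itemize}
\item[(i)] The function $E_0(a)$ attains its minimum at the corners and nowhere else.
\item[(ii)] $E_0(a)=0$ for all $a$, and $\varphi_0$ is constant on $\Lambda_0\setminus B_0$.
\end{itemize}
\end{proposition}

As in \cite{BLS2}, each theorem assumes one of these alternatives. The proposition only tells us that they cover all $q$, and it is not used in the proofs.

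A {\it minimizer} is a configuration with $\min\sigma(H_\omega)=E_0$. For each corner $a$ define the $2$-periodic configuration
\begin{equation} \label{eq:cluster}
\omega^a_i=((-1)^{i_1}a_1,\ldots,(-1)^{i_d}a_d).
\end{equation}
These are exactly the lattice translates of the configuration $\omega^{min}$ of \cite{BLS1}, which corresponds to $a=(d_{max},\ldots,d_{max})$.

\begin{theorem} \label{thm:multi}
(a) Under alternative (ii), $\min\sigma(H_\omega)=0$ for every configuration $\omega$.

(b) Under alternative (i), if $d\ge2$ and $r<1/4$, the periodic minimizers are precisely the translates of $\omega^{min}$.
\end{theorem}

\begin{theorem} \label{thm:one}
Assume alternative (i) and $d=1$. An $L$-periodic configuration is a minimizer if and only if $L$ is even and, among $\omega_1,\ldots,\omega_L$, half are equal to $d_{max}$ and half are equal to $-d_{max}$.
\end{theorem}

\section{Proof of Theorems~\ref{thm:multi} and \ref{thm:one}} \label{sec3}

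All functions are real. We use three standard facts. For the first two see \cite[Sections XIII.12 and XIII.16]{RS} and \cite[Section C.1]{Simon}.

\begin{itemize}
\item[(F1)] Let $W$ be bounded on a rectangular box. With Neumann or periodic boundary conditions, the lowest eigenvalue of $-\Delta+W$ is simple, and it has an eigenfunction which is continuous and strictly positive on the closed box. By orthogonality, every positive eigenfunction is a multiple of this one.
\item[(F2)] If $W$ is bounded and periodic on $\R^d$, then $\min\sigma(-\Delta+W)$ is the lowest periodic eigenvalue on any period cell.
\item[(F3)] A weak solution of $-\Delta u=\lambda u$ in an open set is real analytic. Indeed, $u(x)\cosh(t\sqrt\lambda)$ is harmonic in $(x,t)$.
\end{itemize}

Put $E_*=\min_aE_0(a)$ and
\[
Q_i(u,v)=\int_{\Lambda_i}\nabla u\cdot\nabla v+(V_\omega-E_*)uv,\qquad Q_i(u)=Q_i(u,u).
\]
By the variational principle $Q_i(u)\ge0$ for all $u\in H^1(\Lambda_i)$. The form of $H_\omega-E_*$ is $Q=\sum_iQ_i$, so $\min\sigma(H_\omega)\ge E_*$ for every $\omega$.

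We call a positive function $u\in H^1_{loc}(\R^d)$ a {\it glued ground state} for $\omega$ if $Q_i(u)=0$ for all $i$. Equivalently, $E_0(\omega_i)=E_*$ for all $i$, and $u$ is a continuous function which on each $\Lambda_i$ is a positive multiple of $\varphi_{\omega_i}(\cdot-i)$. The eigenvalue equation on $\Lambda_i$ then reads
\begin{equation} \label{eq:weak}
Q_i(u,v)=0\quad\mbox{for all } v\in H^1(\Lambda_i).
\end{equation}
Take $v=\theta^2u$, with $\theta$ Lipschitz and compactly supported, and use $|\nabla(\theta u)|^2=\nabla u\cdot\nabla(\theta^2u)+|\nabla\theta|^2u^2$. Summing over $i$ gives the classical ground state identity, which is applied in a similar setting in \cite{KN}:
\begin{equation} \label{eq:gsi}
Q(\theta u)=\int_{\R^d}|\nabla\theta|^2u^2 .
\end{equation}

\begin{lemma} \label{lem:glue}
(a) If $\omega$ has a glued ground state which lies between two positive constants, then $\min\sigma(H_\omega)=E_*$.

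(b) If $\omega$ is periodic and $\min\sigma(H_\omega)=E_*$, then $\omega$ has a glued ground state with the same periods.
\end{lemma}

\begin{proof}
(a) Fix $\theta\not\equiv0$ and put $\theta_R(x)=\theta(x/R)$. By (\ref{eq:gsi}), $Q(\theta_Ru)/\|\theta_Ru\|^2=O(R^{-2})$ as $R\to\infty$.

(b) By (F1) and (F2) there is a positive periodic eigenfunction $u$ with eigenvalue $E_*$. The nonnegative numbers $Q_i(u)$ add up to zero over a period cell, so they all vanish.
\end{proof}

Under alternative (ii), scale $\varphi_0$ to equal $1$ outside $B_0$. Given any $\omega$, let $u=\varphi_0(\cdot-i-\omega_i)$ on each cube $i+B_{\omega_i}$ and $u=1$ elsewhere. Each $Q_i(u)$ equals the energy of $\varphi_0$, which is zero. Thus Lemma~\ref{lem:glue}(a) proves Theorem~\ref{thm:multi}(a).

From now on we assume alternative (i). Then a glued ground state can exist only if all $\omega_i$ are corners. For a corner $a$, extend $\varphi_a$ to $\R^d$ by repeated reflection in the faces of the cells, as in \cite{BLS1}. Since $q$ is symmetric, the result $u^a$ is a periodic glued ground state for $\omega^a$. By Lemma~\ref{lem:glue}(a), $E_0=E_*$ and each $\omega^a$ is a minimizer.

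\begin{lemma} \label{lem:slide}
Let $a$ be a corner.

(a) $\varphi_a$ is not the restriction of a continuous $\Z^d$-periodic function.

(b) $\varphi_a$ is not constant on $\Lambda_0\setminus B_a$.
\end{lemma}

\begin{proof}
(a) Such a function would belong to $H^1_{loc}(\R^d)$. Restrict it to the unit cube $a+\Lambda_0$, in which the potential $q(x-a)$ is centered. Its norm and kinetic energy are unchanged by periodicity. Its potential energy is unchanged because $B_a$ lies in both closed cubes. The variational principle gives $E_0(0)\le E_0(a)$, contrary to (i).

(b) Suppose $\varphi_a=c$ on $\Lambda_0\setminus B_a$. The eigenvalue equation on this set gives $E_0(a)=0$. In the weak form of the equation only the integral over $B_a$ remains, so $\varphi_a|_{B_a}$ is a positive Neumann eigenfunction of $-\Delta+q(x-a)$ on $B_a$. By (F1) it shares the symmetry $x\mapsto2a-x$ of the potential. This symmetry exchanges the faces of $B_a$ which border on $\Lambda_0\setminus B_a$ with those which lie in $\partial\Lambda_0$. Hence $\varphi_a=c$ on all of $\partial\Lambda_0$, contrary to (a).
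\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\rho=\varphi_{d_{max}}(1/2)/\varphi_{d_{max}}(-1/2)$. This number is positive, and $\rho\ne1$ by Lemma~\ref{lem:slide}(a). Suppose that $\omega_i=s_id_{max}$ with $s_i=\pm1$ for all $i$. Matching values at the endpoints of successive cells produces a glued ground state $u$, unique up to a factor. Since $\varphi_{-d_{max}}(x)=\varphi_{d_{max}}(-x)$, it satisfies
\begin{equation} \label{eq:step}
u(i+1/2)=\rho^{s_i}\,u(i-1/2).
\end{equation}
If $\omega$ is $L$-periodic, $u$ is therefore $L$-periodic exactly when $s_1+\cdots+s_L=0$. No other configurations have glued ground states, so Lemma~\ref{lem:glue} gives both directions of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}(b)]
Let $\omega$ be a periodic minimizer and $u$ a glued ground state for it. Then $a=\omega_0$ is a corner. Let $\omega'=\omega^a$, and let $u'$ be the multiple of $u^a$ which equals $u$ on $\Lambda_0$. We show that $\omega=\omega'$.

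Consider the grid of corridors
\[
G=\{x\in\R^d:\ \dist(x_k,\Z)<1/2-2r\ \mbox{ for at least one } k\}.
\]
Its complement in a closed cell $\overline{\Lambda_i}$ consists of the cubes $i+B_b$, one for each corner $b$. These cubes are disjoint because $r<1/4$. The set $G$ is a union of open slabs, and any two slabs perpendicular to different axes intersect. As $d\ge2$, $G$ is connected.

Both $V_\omega$ and $V_{\omega'}$ vanish on $G$. By (\ref{eq:weak}), $u$ and $u'$ solve $-\Delta f=E_0f$ weakly in $G$, so they are analytic there. They agree on the nonempty open set $G\cap\Lambda_0$. By the identity theorem,
\begin{equation} \label{eq:agree}
u=u'\quad\mbox{on } G.
\end{equation}

Suppose that $\omega_i\ne\omega'_i$ for some $i$, and write $B=i+B_{\omega_i}$. Define a function on the closed cell $\overline{\Lambda_i}$ by
\[
h=u'\ \mbox{ on } B,\qquad h=u\ \mbox{ on } \overline{\Lambda_i}\setminus B .
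\]
The closed cell is covered by two relatively open sets. On the first, $\overline{\Lambda_i}\setminus B$, we have $h=u$ and $V_\omega=0$ almost everywhere. On the second, $B\cup(G\cap\overline{\Lambda_i})$, we have $h=u'$ by (\ref{eq:agree}), and $V_{\omega'}=0$ almost everywhere because $\omega'_i$ is a different corner. Splitting a test function by a partition of unity and applying (\ref{eq:weak}) to $u$ and to $u'$, we obtain
\[
\int_{\Lambda_i}\nabla h\cdot\nabla v=E_0\int_{\Lambda_i}hv\qquad\mbox{for all } v\in H^1(\Lambda_i).
\]
So $h$ is a positive eigenfunction of the Neumann Laplacian, and hence constant. Then $u$ is constant on $\Lambda_i\setminus B$, which contradicts Lemma~\ref{lem:slide}(b).
\end{proof}

\section{The integrated density of states in dimension one} \label{sec4}

Let $d=1$ and $\omega_i=s_id_{max}$, where the $s_i$ are independent and take the values $\pm1$ with probability $1/2$ each. Write $H^D_{\omega,I}$ for the Dirichlet restriction of $H_\omega$ to an interval $I$. The IDS is
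\[
N(E)=\lim_{L\to\infty}\frac1L\,\E\big(\operatorname{tr}\chi_{(-\infty,E]}(H^D_{\omega,(1/2,L+1/2)})\big),
\]
see \cite{CL}. Cutting a long interval into translates of an interval $I$ made of cells, Dirichlet bracketing gives the usual bound
\begin{equation} \label{eq:bracket}
N(E)\ge\frac1{|I|}\,\PP\big(\min\sigma(H^D_{\omega,I})\le E\big).
\end{equation}

The following is Theorem 4.1 of \cite{BLS2}, with an explicit constant. Let $\rho$ be as in (\ref{eq:step}) and put $\kappa=|\log\rho|>0$.

\begin{theorem} \label{thm:ids}
Under alternative (i) there is an $\varepsilon>0$ such that
\[
N(E)\ge\frac{\kappa^2}{100\,\log^2(E-E_0)}\qquad\mbox{for } E_0<E<E_0+\varepsilon .
\]
\end{theorem}

Since $H_\omega\ge E_0$ for all $\omega$, this also shows that $E_0$ is the bottom of the almost sure spectrum. As in \cite{BLS2}, the proof cuts off a solution whose logarithm is a random walk. The event we use corresponds to a valley in Sinai's random walk in a random environment; see \cite{BF} for the relation between such valleys and small eigenvalues.

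\begin{proof}
Let $u$ be the glued ground state with $u(1/2)=1$. On any one cell its values differ by at most the factor $M=\max\varphi_{d_{max}}/\min\varphi_{d_{max}}$. For an integer $n\ge2$ let
\[
I=(1/2-n,\,1/2+n),\qquad \theta(x)=\min\{1,\dist(x,\R\setminus I)\}.
\]
Then $\theta=1$ on $\Lambda_1$, while $|\theta'|$ is $1$ on the two end cells of $I$ and $0$ elsewhere. By (\ref{eq:gsi}),
\begin{equation} \label{eq:trial}
\min\sigma(H^D_{\omega,I})-E_0\le\frac{\int(\theta')^2u^2}{\int_{\Lambda_1}u^2}\le M^4\big(u(1/2-n)^2+u(1/2+n)^2\big).
\end{equation}

By (\ref{eq:step}), the random variables $\log u(1/2+n)$ and $\log u(1/2-n)$ are independent, and each is distributed as $\kappa(s_1+\cdots+s_n)$. By the central limit theorem, $\PP(s_1+\cdots+s_n\le-\sqrt n)$ tends to $0.158\ldots>1/7$. So for large $n$, with probability at least $1/49$, the right side of (\ref{eq:trial}) is at most $2M^4e^{-2\kappa\sqrt n}$.

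Let $\delta=E-E_0$ be small and choose $n=\lceil\kappa^{-2}\log^2\delta\rceil$. Then $2M^4e^{-2\kappa\sqrt n}\le2M^4\delta^2\le\delta$, and (\ref{eq:bracket}) gives
\[
N(E)\ge\frac1{98\,n}\ge\frac{\kappa^2}{100\log^2\delta}. \qedhere
\]
\end{proof}

\section{Concluding remarks} \label{sec5}

(i) In the uniqueness proof, periodicity serves only to produce a glued ground state. The argument therefore also gives the finite volume statement of the kind used in \cite{KN}. Under the hypotheses of Theorem~\ref{thm:multi}(b), suppose that the lowest Neumann eigenvalue of $H_\omega$ on a box $\Lambda$ made of cells equals $E_0$. Then $Q_i$ vanishes on the ground state for each cell of $\Lambda$, and $G\cap\Lambda$ is connected. Hence $\omega$ agrees on $\Lambda$ with a translate of $\omega^{min}$.

(ii) The hypothesis $r<1/4$ is the one made in \cite{BLS2}. Here it is needed to keep the corridors of $G$ open. The authors of \cite{BLS2} and \cite{Survey} expect that it can be removed, and our argument does not decide this.

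(iii) Theorems 4.2 and 4.3 of \cite{BLS2} give supplementary bounds on the IDS for displacement distributions other than the Bernoulli one. We have not treated them.

\bigskip
\begin{thebibliography}{99}

\bibitem{BLS1} J.\ Baker, M.\ Loss and G.\ Stolz, \emph{Minimizing the ground state energy of an electron in a randomly deformed lattice}, Comm.\ Math.\ Phys.\ {\bf 283} (2008), 397--415, arXiv:0707.3988

\bibitem{BLS2} J.\ Baker, M.\ Loss and G.\ Stolz, \emph{Low energy properties of the random displacement model}, J.\ Funct.\ Anal.\ {\bf 256} (2009), 2725--2740, arXiv:0808.0670

\bibitem{BF} A.\ Bovier and A.\ Faggionato, \emph{Spectral analysis of Sinai's walk for small eigenvalues}, Ann.\ Probab.\ {\bf 36} (2008), 198--254, arXiv:math/0509385

\bibitem{CL} R.\ Carmona and J.\ Lacroix, \emph{Spectral Theory of Random Schr\"odinger Operators}, Birkh\"auser, 1990

\bibitem{KLNS} F.\ Klopp, M.\ Loss, S.\ Nakamura and G.\ Stolz, \emph{Localization for the random displacement model}, Duke Math.\ J.\ {\bf 161} (2012), 587--621, arXiv:1007.2483

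\bibitem{Survey} F.\ Klopp, M.\ Loss, S.\ Nakamura and G.\ Stolz, \emph{Understanding the random displacement model: from ground-state properties to localization}, arXiv:1107.0386

\bibitem{KN} F.\ Klopp and S.\ Nakamura, \emph{Lifshitz tails for generalized alloy type random Schr\"odinger operators}, Anal.\ PDE {\bf 3} (2010), 409--426, arXiv:0903.2105

\bibitem{NS} R.\ Nichols and G.\ Stolz, \emph{Spectral properties of the discrete random displacement model}, J.\ Spectr.\ Theory {\bf 1} (2011), 123--153, arXiv:1008.1266

\bibitem{RS} M.\ Reed and B.\ Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978

\bibitem{Simon} B.\ Simon, \emph{Schr\"odinger semigroups}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 7} (1982), 447--526

\end{thebibliography}
\end{document}
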